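# Quantum-Classical Master Equation Dynamics with an Optimal Error Bound for All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum-classical Liouville dynamics in a dissipative bath is reduced to a Markovian surface-hopping master equation with a proven error bound. The system may have any finite number of nondegenerate adiabatic states and classical coordinates, and its initial state may be coherent. For a Langevin bath the transition rates are found in closed form, and the hops carry no momentum jump. The error is of order $1/(\zeta+\omega)$, where $\zeta$ is the friction and $\omega$ is the scale of the Bohr frequencies, so one equation covers strong damping, heavy nuclei and the crossover between them. This order is optimal. The bound holds for all times whenever the master equation relaxes. At strong damping the result extends to Gaussian baths with memory. With a classical Langevin bath, a gap above $2k_BT$ between coupled states is shown to rule out any probabilistic description in that regime. Quantum noise removes this obstruction. An error bound for reaction rate constants follows.

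## I. Introduction

Nonadiabatic processes in condensed phases are often described by the quantum-classical Liouville equation [1]. Its solution contains oscillating coherences, which make long simulations expensive. Surface-hopping methods [2] instead move trajectories on single adiabatic surfaces. One would like to know when the first description implies the second, with which transition rates, and with what error.

Grunwald and Kapral [3] argued that decoherence by a bath reduces the Liouville equation to a Markovian master equation. Their derivation uses the momentum-jump approximation, neglects fluctuations of a memory kernel about its bath average, and replaces that average by a delta function. It also assumes an incoherent initial state and either two levels or weak nonadiabatic coupling. The approach was extended to quantum equilibrium sampling [4] and to Langevin baths [5]. These studies, and the related derivations of fewest-switches hopping [6], give no bound on the error.

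The closest work on the form of the rates is that of Fritz and Ankerhold [7], who treated two levels and one overdamped coordinate. A formal elimination of the coherences led them to Smoluchowski equations coupled by a Lorentzian rate that is the same in both directions. A separate golden-rule calculation gave a rate with the quantum thermal factor. The rigorous results that we know of concern other settings: closed systems over finite times [8], prescribed driving with imposed dephasing [9], and quantum systems weakly coupled to a reservoir [10].

In this article the reduction is proved without the approximations of Ref. [3]. The adiabatic surfaces may differ greatly, and the forces that the quantum system exerts on the classical one are retained. These forces make the upward and downward rates unequal. The main result is an error bound of optimal order that is uniform in time and in the ratio of the friction to the Bohr frequencies.

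Section II defines the dynamics and states the decoherence estimate on which the proof rests. Section III gives the master equation, its error bound and its limits. Section IV treats reaction rates. The longer proofs are in the appendices.

## II. Quantum-Classical Dynamics in a Bath

The classical coordinates $R$ range over an $n$-dimensional periodic box. All potential energy is contained in a smooth Hermitian $N\times N$ matrix $h(R)$, with eigenvalues $E_\alpha$ and eigenprojectors $\Pi_\alpha=|\alpha\rangle\langle\alpha|$. We write $\nabla=\partial/\partial R$ and

$$\Delta_{\alpha\beta}=E_\alpha-E_\beta,\qquad \omega_{\alpha\beta}=\Delta_{\alpha\beta}/\hbar,\qquad d_{\alpha\beta}=\langle\alpha|\nabla|\beta\rangle .$$

The word "diagonal" refers to this adiabatic basis. Two assumptions are made throughout:

- **(H1)** The eigenvalues are distinct at every $R$.
- **(H2)** No gap $\Delta_{\alpha\beta}$, $\alpha\ne\beta$, is constant on a set of positive volume.

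For analytic $h$, (H2) only excludes gaps that are constant everywhere.

We use units in which $M=k_BT=1$, and let the friction and Planck's constant vary over $\zeta\ge1$ and $0<\hbar\le1$. Small $\hbar$ corresponds to heavy nuclei. The small parameter and the scale of the transition rates are

$$\delta=\frac1{\zeta+1/\hbar},\qquad \mu=\zeta\delta^2 . \tag{1}$$

They satisfy $\delta^2\le\mu\le\delta\le\min(\hbar,1/\zeta)$. Positive constants $C$ and $c$ never depend on $\zeta$, $\hbar$, $t$ or the initial state.

The momenta and any auxiliary bath variables form a finite-dimensional vector $Y$. Under a force $F$,

$$dR=v\,dt,\qquad v=V^TY,\qquad dY=(-\zeta\Gamma Y+WF)\,dt+\sqrt{\zeta(\Gamma+\Gamma^T)}\,dB . \tag{2}$$

Here $B$ is a Wiener process and $\Gamma,V,W$ are fixed real matrices, with $\Gamma+\Gamma^T>0$ and $V$ of rank $n$. For $F=0$ the stationary density is the standard Gaussian $\varphi(Y)$. The *Langevin bath* is the case $Y=P$, $\Gamma=V=W=1$.

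We write the density matrix as $\rho=\varphi f$. Average values are then

$$\overline{A(t)}=\langle A,f(t)\rangle=\int dR\,dY\,\varphi\,\mathrm{Tr}\,[A^\dagger f(t)] , \tag{3}$$

and $\|\cdot\|$ denotes the norm of this scalar product. Define

$$a=\partial/\partial Y,\qquad a^\dagger=Y-a,\qquad \mathcal N=\sum_{jk}\Gamma_{jk}a_k^\dagger a_j,\qquad \Omega A=[h,A]/\hbar .$$

The equation of motion is $\partial_tf=\mathcal L^\dagger f$, with

$$\mathcal L=\mathcal F+\mathcal B,\qquad \mathcal F=i\Omega-\zeta\mathcal N,\qquad \mathcal BA=v\cdot\nabla A-\tfrac12\{\nabla h,W^TaA\}. \tag{4}$$

The braces denote an anticommutator summed over vector components. For the Langevin bath this is the dissipative quantum-classical Liouville equation of Refs. [5,11].

Let $\mathcal P$ be the average over $Y$ with weight $\varphi$, and let $\mathcal Q=1-\mathcal P$. Then $\|\mathcal Qf\|\le\|af\|$. In an expansion in Hermite polynomials of $Y$, $\mathcal F$ preserves the degree and $\mathcal B$ changes it by one.

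A function is called *smooth* if all the norms $|A|_s=\sum_{p+q\le s}\|\nabla^pa^qA\|$ are finite. The evolution is well defined because the force term has relative bound zero with respect to $v\cdot\nabla-\zeta\mathcal N$. It preserves smoothness, since differentiating the equation gives closed estimates for these norms. By density, it suffices to prove our estimates for smooth initial states.

### Decoherence

The commutator and streaming terms conserve $\|f\|$, and the force term changes $\|f\|^2$ at a rate of at most $C\|af\|\|f\|$. Hence

$$\frac d{dt}\|f\|^2+c\zeta\|af\|^2\le\frac C\zeta\|f\|^2 . \tag{5}$$

Integration over one diffusion time $\zeta$ gives

$$\sup_{[t,t+\zeta]}\|f\|^2+\zeta\int_t^{t+\zeta}\|af\|^2dt'\le C\|f(t)\|^2 . \tag{6}$$

Equation (5) allows exponential growth. Conservation of probability does not exclude such growth, because the dynamics does not preserve positivity. The following estimate, proved in Appendix A, supplies the missing control.

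**Lemma 1.** *There are $\delta_0>0$ and an orthogonal projector $\mathcal E$ onto the span of finitely many smooth diagonal observables, both independent of $\zeta$ and $\hbar$, such that every solution with $\delta\le\delta_0$ obeys*

$$\|f(t+\zeta)\|\le\tfrac14\|f(t)\|+C\sup_{[t,t+\zeta]}\|\mathcal Ef\| . \tag{7}$$

Thus coherences persist only as long as finitely many population variables feed them.

## III. Master Equation

For the Langevin bath, the master equation for a diagonal observable $u=\sum_\alpha u_\alpha(R,P,t)\Pi_\alpha$ is

$$\partial_tu_\alpha=\big(P\cdot\nabla-\nabla E_\alpha\cdot a-\zeta\mathcal N\big)u_\alpha+\sum_{\beta\ne\alpha}m_{\alpha\to\beta}(R)\,(u_\beta-u_\alpha). \tag{8}$$

We abbreviate it as $\partial_tu=\mathcal Mu=(\mathcal K+m)u$. With units restored, the rates are

$$\boxed{\;m_{\alpha\to\beta}(R)=\frac{|d_{\alpha\beta}|^2}{M}\,\big(2k_BT+E_\alpha-E_\beta\big)\,\frac{\zeta}{\zeta^2+\omega_{\alpha\beta}^2}\;} \tag{9}$$

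They are of order $\mu$. When they are nonnegative, Eq. (8) describes Langevin trajectories on single surfaces, interrupted by hops that change neither $R$ nor $P$.

The time range of the error bound depends on the exponent $\lambda$ in

$$\|e^{t\mathcal M}A-A_\infty\|\le Ce^{\lambda\mu t}\|A\|\quad\text{for all diagonal }A, \tag{10}$$

where $A_\infty$ is a multiple of the unit matrix. This always holds with $A_\infty=0$ and some fixed $\lambda>0$, because $e^{t\mathcal K}$ is a contraction in the equivalent Boltzmann-weighted norm.

We say that the master equation *relaxes* if Eq. (10) holds with a fixed $\lambda<0$. Appendix C shows that, for small $\delta$, the following condition is sufficient:

- **(P)** The rates are nonnegative, and every state can be reached from every other by transitions with $\int m_{\alpha\to\beta}\,dR\ge c\mu$.

For example, (P) holds if the couplings $d_{\alpha\beta}$ connect all states and the gaps between coupled states stay below $2k_BT$.

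**Theorem 1.** *Take the Langevin bath. There is $\delta_0>0$ such that, for $\delta\le\delta_0$, every smooth diagonal observable $A$ and every initial state $f_0$ of finite norm,*

$$\big|\overline{A(t)}-\langle e^{t\mathcal M}A,f_0\rangle\big|\le C\delta\,e^{\lambda'\mu t}\|f_0\|\qquad\text{for all }t\ge0 . \tag{11}$$

*The exponent $\lambda'$ is independent of $\zeta$ and $\hbar$, and can be chosen as follows.*

1. *In general, $\lambda'$ is a positive constant.*
2. *If the master equation relaxes, $\lambda'=0$.*
3. *If it relaxes and $\langle1,f_0\rangle=0$, then $\lambda'<0$.*

*In each case $\|f(t)\|\le Ce^{\lambda'\mu t}\|f_0\|$. The constants depend on $h$, on the constants in Eq. (10), and on finitely many norms $|A|_s$.*

The first case covers any fixed number of hopping times $1/\mu$, whatever the signs of the rates. The third implies that the Liouville dynamics approaches a unique normalized stationary state. The proof is completed in Appendix D.

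### Origin of the transition rates

Consider the general bath (2) and a real diagonal observable $u(R)$. The term $\mathcal Bu=v\cdot\nabla u$ is cancelled by adding to $u$ the correction

$$u_1=-\mathcal F^{-1}\mathcal Bu=Y\cdot(\zeta\Gamma^T-i\Omega)^{-1}V\nabla u . \tag{12}$$

Introduce the one-sided Fourier transforms of the free velocity autocorrelation function and of the transposed velocity response function,

$$\hat C(\omega)=V^T(\zeta\Gamma^T-i\omega)^{-1}V,\qquad \hat\chi(\omega)=W^T(\zeta\Gamma^T-i\omega)^{-1}V .$$

The bath average of the remaining term is

$$\mathcal P\mathcal Bu_1=\nabla\cdot\big(\hat C(\Omega)\nabla u\big)-\tfrac12\{\nabla h,\hat\chi(\Omega)\nabla u\}. \tag{13}$$

For $\alpha\ne\beta$ and any Hermitian $X$,

$$(\nabla u)_{\alpha\beta}=d_{\alpha\beta}(u_\beta-u_\alpha),\qquad(\nabla h)_{\beta\alpha}=-\Delta_{\alpha\beta}d^*_{\alpha\beta},$$

$$(\nabla X)_{\alpha\alpha}=\nabla X_{\alpha\alpha}+2\,\mathrm{Re}\sum_{\beta\ne\alpha}d^*_{\alpha\beta}X_{\alpha\beta}. \tag{14}$$

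The diagonal part of Eq. (13) is therefore

$$(\mathcal Su)_\alpha=\nabla\cdot\hat C(0)\nabla u_\alpha-\nabla E_\alpha\cdot\hat\chi(0)\nabla u_\alpha+\sum_{\beta\ne\alpha}m_{\alpha\to\beta}(u_\beta-u_\alpha), \tag{15}$$

with

$$m_{\alpha\to\beta}=\mathrm{Re}\;d^*_{\alpha\beta}\cdot\big[2\hat C(\omega_{\alpha\beta})+\Delta_{\alpha\beta}\,\hat\chi(\omega_{\alpha\beta})\big]d_{\alpha\beta}. \tag{16}$$

The diffusion and drift terms come from the diagonal part of $u_1$, and the hopping term comes from its off-diagonal part. For the Langevin bath $\hat C=\hat\chi=(\zeta-i\omega)^{-1}$, which gives Eq. (9). The term $2k_BT$ is the symmetric rate in the population equation of Ref. [7]. The term $E_\alpha-E_\beta$ arises from the off-diagonal force and is of the same order in $\delta$.

### Baths with memory

**Theorem 2.** *Take any bath (2), and let $\hbar\zeta\ge c_0$ for a fixed $c_0>0$. For smooth diagonal observables $A(R)$, Theorem 1 holds with $\mathcal M$ replaced by $\mathcal S$ in Eqs. (10) and (11). The constants now also depend on $c_0$ and on the bath matrices. Condition (P) implies that $\mathcal S$ relaxes.*

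This is proved in Appendix B.

Quantum noise can be included through Matsubara variables, as in low-temperature Fokker–Planck equations [12]. For each coordinate, let $\nu_j=2\pi j/\hbar$ and

$$dy_j=-\nu_jy_j\,dt+\sqrt{2\nu_j}\,dB_j,$$

$$dP=(F-\zeta P)\,dt+\sqrt{2\zeta}\,dB_0+\sum_{j=1}^{L}\sqrt{2\zeta/\nu_j}\;dy_j .$$

The drift is stable and the noise is nondegenerate. At fixed $\hbar\zeta$, normalizing the stationary covariance therefore brings this system to the form (2). One finds $\hat\chi=(\zeta-i\omega)^{-1}$ and $\mathrm{Re}\,\hat C=\zeta\theta_L(\hbar\omega)/(\zeta^2+\omega^2)$, where

$$\theta_L(\Delta)=1+\sum_{j=1}^L\frac{2\Delta^2}{\Delta^2+4\pi^2j^2}.$$

This differs from $(\Delta/2)\coth(\Delta/2)$ by at most $\Delta^2/(2\pi^2L)$. Thus

$$m_{\alpha\to\beta}=\frac{2\zeta|d_{\alpha\beta}|^2}{\zeta^2+\omega_{\alpha\beta}^2}\left[\frac{\Delta_{\alpha\beta}}{1-e^{-\Delta_{\alpha\beta}}}+O(1/L)\right]. \tag{17}$$

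For large fixed $L$, these rates are nonnegative whatever the size of the gaps, and they obey detailed balance up to $O(1/L)$. Their thermal factor is the golden-rule factor of Ref. [7]. If the couplings connect all states, Theorem 2 shows that these rates govern the dynamics at all times.

### Limits of the description

*The order $\delta$ is optimal.* Suppose that $\partial\Pi_\alpha/\partial R_1$ does not vanish identically. For small fixed $\eta$, consider the positive states

$$f_0^\pm\propto1\pm\eta\tanh(P_1)\,\partial\Pi_\alpha/\partial R_1$$

in the Langevin bath. They have the same diagonal elements. Let $x(t)$ be the difference of their populations of state $\alpha$.

Since $\mathcal L\Pi_\alpha=P\cdot\nabla\Pi_\alpha$, we have $x(0)=0$ and $\dot x(0)=c>0$. Since $\|\mathcal L^2\Pi_\alpha\|\le C/\delta$, Eq. (6) gives $|\ddot x|\le C/\delta$ for $t\le1$. Hence $x\ge c'\delta$ at a time of order $\delta$. Any theory that uses only the initial diagonal elements errs by at least $c'\delta/2$ for one of the two states.

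*The threshold $2k_BT$ is sharp.* Take the Langevin bath with $\hbar\zeta\ge1$. Suppose that $E_\beta-E_\alpha>2$ and $d_{\alpha\beta}\ne0$ at some point. Let $f_0=p(R)\Pi_\alpha$, with $p$ a smooth probability density concentrated near that point. Then

$$\langle e^{t\mathcal S}\Pi_\beta,f_0\rangle=t\int m_{\alpha\to\beta}\,p\,dR+O(t^2/\zeta^2)\le-c$$

when $t$ is a small fixed multiple of $\zeta$. By Theorem 2, the exact population is at most $-c+C\delta$. No process with nonnegative probabilities can approximate it. Negative populations are known for the related Zusman equation [13], and this argument locates their onset in the present limit.

It is useful to compare Eq. (9) with the momentum-jump rates of Ref. [3]. If $R$ is frozen during the memory time, their loss rate from the lower of two states in a Langevin bath is, in one dimension,

$$2d^2\,|P|\sqrt{P^2-|\Delta|}\;\frac{\zeta}{\zeta^2+\omega^2}\qquad(P^2>|\Delta|).$$

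Its Maxwell average contains $2e^{-|\Delta|/2}$ where Eq. (9) contains $2-|\Delta|$. This formal evaluation, which is not used in the proofs, indicates that momentum jumps reproduce the Liouville dynamics only through first order in $\Delta/k_BT$.

## IV. Application to Reaction Rates

Let $N_B$ be a smooth diagonal species variable, and let $f^A$ and $f^B$ be normalized reactant and product preparations. Define the chemical relaxation time by

$$\tau_{\rm chem}=\int_0^\infty\langle N_B,f^B(t)-f^A(t)\rangle\,dt .$$

For first-order kinetics this equals $1/(k_{AB}+k_{BA})$. The difference $f^B-f^A$ has zero trace. If the master equation relaxes, the third case of Theorem 1 gives

$$|\tau_{\rm chem}-\tau^{\rm ME}_{\rm chem}|\le C\delta/\mu , \tag{18}$$

where $\tau^{\rm ME}_{\rm chem}$ is computed from Eq. (8). A reaction on the time scale $1/\mu$ therefore has its rate constant reproduced with relative error $O(\delta)$.

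For relaxation between two adiabatic states the result is explicit. Let $k_{\alpha\beta}=\langle m_{\alpha\to\beta}\rangle_\alpha$ be the thermal average on surface $\alpha$. Take $N_B=\Pi_2$, with $f^A$ and $f^B$ on surfaces 1 and 2.

Split $u=e^{t\mathcal M}\Pi_2$ into its thermal averages $\bar u_\alpha$ and a remainder $w$. Since $w(0)=0$, Eqs. (10), (C1) and (C2) give $\int_0^\infty\|w\|\,dt\le C\zeta$. The difference $x=\bar u_2-\bar u_1$ obeys

$$\dot x=-(k_{12}+k_{21})x+O(\mu\|w\|).$$

Integrating over time and using Eq. (18), we obtain

$$\tau_{\rm chem}=\frac{1+O(\delta+\zeta\mu)}{k_{12}+k_{21}} . \tag{19}$$

At fixed friction the relative error is $O(\hbar)$, although $\tau_{\rm chem}$ grows as $\hbar^{-2}$.

### Model system

The subsystem studied in Ref. [3] has $h=V_q(R)+\gamma R\sigma_z-\epsilon\sigma_x$, with a quartic potential $V_q$. Its gap is $\Delta=2\sqrt{\epsilon^2+\gamma^2R^2}$, and $|d_{12}|=2\gamma\epsilon/\Delta^2$. For a Langevin bath, Eq. (9) becomes

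$$m_{1\to2}=(2-\Delta)D,\qquad m_{2\to1}=(2+\Delta)D,\qquad D=\frac{4\gamma^2\epsilon^2\hbar^2\zeta}{\Delta^4(\Delta^2+\hbar^2\zeta^2)} . \tag{20}$$

Condition (P) fails at large $|R|$. However,

$$k_{12}+k_{21}=2\langle D\rangle_1+2\langle D\rangle_2+\big(\langle\Delta D\rangle_2-\langle\Delta D\rangle_1\big).$$

The last bracket equals the covariance of $\Delta D$ and $e^{-\Delta}$ on surface 1, divided by $\langle e^{-\Delta}\rangle_1$. Both functions decrease with $\Delta$, so the covariance is nonnegative. Hence $k_{12}+k_{21}\ge c\mu$.

This inequality survives if the model is made periodic by a modification at sufficiently high potential energy, with $d_{12}$ kept bounded and (H1) and (H2) preserved. By Appendix C, it implies relaxation when $\hbar\zeta$ is small. The time-uniform bound and Eq. (19) thus apply to the periodic model at any fixed friction and small enough $\hbar$.

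## V. Conclusion

For separated adiabatic surfaces in a Langevin bath, quantum-classical Liouville dynamics reduces to the master equation (8) whenever the friction or the Bohr frequencies are large. The rates require no mean-surface trajectories. The error has the smallest order that a theory of populations can achieve, and it does not accumulate when the master equation relaxes.

The results are asymptotic. The constants depend on $h$, in particular on its smallest gap, and we have not evaluated them. We therefore do not claim that the parameters simulated in Ref. [3] lie in the proven range. Conical intersections, gaps that close as $\delta\to0$, unbounded coordinates and baths outside the class (2) are not covered.

## Appendix A: Decoherence Estimate

Let $\|g\|_+^2=\|g\|^2+\|ag\|^2$, and let $\|\cdot\|_-$ be the dual norm. For each $\eta>0$ there is $C_\eta$ such that, for functions $\psi(Y)$ and real $(\sigma,\xi)\ne0$,

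$$\|\psi\|\le\eta\|\psi\|_++C_\eta\frac{\|(\sigma+\xi\cdot v)\psi\|_-}{|\sigma|+|\xi|}. \tag{A1}$$

Otherwise there would be a sequence with $|\sigma|+|\xi|=1$, $\|\psi\|=1$, $\|\psi\|_+\le1/\eta$ and $\|(\sigma+\xi\cdot v)\psi\|_-\to0$. The Hermite expansion shows that this sequence has a limit point of norm one. That limit is annihilated by a nonzero affine function of $Y$, which is impossible.

To prove Eq. (7), take $t=0$. Set $G=\chi(t/\zeta)f$, where $\chi$ is a fixed nonzero smooth function supported in $(0,1)$. By Eq. (6), $\|f(\zeta)\|\le C\|f(t)\|$ for $0\le t\le\zeta$, so

$$\|f(\zeta)\|^2\le C\zeta^{-1}\int\|G\|^2dt .$$

Each block $g=\Pi_\alpha G\Pi_\beta$ obeys $(\partial_t+i\omega_{\alpha\beta}+v\cdot\nabla)g=r$, where

$$r=\Pi_\alpha\Big[\frac{\chi'f}{\zeta}-\zeta\mathcal N^\dagger G-\tfrac12\{\nabla h,W^Ta^\dagger G\}\Big]\Pi_\beta+v\cdot\big(\nabla\Pi_\alpha\,G\,\Pi_\beta+\Pi_\alpha G\,\nabla\Pi_\beta\big).$$

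Define

$$S^2=\|g\|^2+\zeta^2\|ag\|^2+\|r\|_-^2+\zeta^2\|\mathcal Pr\|^2 .$$

Since $\mathcal Pa^\dagger=0$ and $\|\mathcal PvG\|\le C\|aG\|$, Eq. (6) gives $\zeta^{-1}\int S^2dt\le C\|f(0)\|^2$. After Fourier transformation in time,

$$(i\sigma+i\omega_{\alpha\beta}+v\cdot\nabla)g=r . \tag{A2}$$

By Plancherel's theorem it suffices to show the following. For any $\varepsilon>0$, one can choose $\mathcal E$ and $\delta_0$ so that all solutions of Eq. (A2) obey $\|(1-\mathcal E)g\|\le\varepsilon S$, uniformly in $\sigma$.

**Diagonal elements.** Let $\mathcal E$ retain, in each diagonal element, the wave vectors $|\xi|\le K$ and the Hermite degrees up to $K$. Taking the trace of Eq. (A2) and applying Eq. (A1) to each Fourier mode gives

$$\|(1-\mathcal E)g\|\le C\big(\eta+C_\eta/K+K^{-1/2}\big)S .$$

Choose $\eta$ small and then $K$ large.

**Off-diagonal elements.** Here $\mathcal Eg=0$. Suppose there is a sequence with $\delta\to0$, $\|g\|=1$ and $S$ bounded. Along a subsequence, either $\hbar$ has a positive limit or $\hbar\to0$.

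In the first case $\zeta\to\infty$, and $r-i\omega_{\alpha\beta}g$ is bounded in $\|\cdot\|_-$. Equation (A1) shows that $\sigma$ is bounded and that the Fourier tails of $g$ are uniformly small. A subsequence therefore converges to a limit $g_*$ of norm one. This limit is independent of $Y$ because $\|ag\|\to0$. Applying $\mathcal P$ to Eq. (A2) and using $\mathcal Pr\to0$ gives $(\sigma+\omega_{\alpha\beta})g_*=0$ in the limit. This contradicts (H2).

In the second case, divide the box according to whether $|\hbar\sigma+\Delta_{\alpha\beta}(R)|$ exceeds a small number $\kappa$.

*Nonresonant region.* Choose a partition $\sum_l\vartheta_l^2=1$ with supports of diameter $O(\hbar^{1/2})$ and $\sum_l|\nabla\vartheta_l|^2\le C/\hbar$. In each support that meets this region, pick a point $R_l$ of the region. Then

$$\big(i\sigma+i\omega_{\alpha\beta}(R_l)+v\cdot\nabla\big)\vartheta_lg=r_l,\qquad\sum_l\|r_l\|_-^2\le CS^2/\hbar .$$

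The constant frequency on the left has modulus at least $\kappa/\hbar$. By Eq. (A1), this region contributes at most $C(\eta^2+C_\eta^2\hbar/\kappa^2)S^2$ to $\|g\|^2$.

*Resonant region.* We use a duality argument similar to that of Ref. [14]. Take a smooth $b(R)$ with $0\le b\le1$, equal to one in this region and zero where $|\hbar\sigma+\Delta_{\alpha\beta}|\ge2\kappa$. By (H2), the distribution of $\Delta_{\alpha\beta}$ has no atoms. Hence $\int b\,dR\to0$ as $\kappa\to0$, uniformly in $\hbar\sigma$. Define

$$\Phi=\int_0^\infty e^{-\tau}b_\tau\,d\tau,\qquad b_\tau=e^{\tau(v\cdot\nabla-a^\dagger\cdot a)}b .$$

Then $(1-v\cdot\nabla+a^\dagger\cdot a)\Phi=b$.

The function $b_\tau$ is the average of $b$ over a Gaussian with mean $R+(1-e^{-\tau})v$ and covariance $2V^TV\int_0^\tau(1-e^{-x})^2dx$. Bounding the Gaussian density, and using the Cauchy–Schwarz inequality for its derivative, gives

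$$b_\tau\le q_\tau\equiv\min\Big(1,\;C(1+\tau^{-3n/2})\int b\,dR\Big),\qquad|ab_\tau|\le C\sqrt{q_\tau/\tau}.$$

By dominated convergence, $\sup(|\Phi|+|a\Phi|)\to0$ as $\kappa\to0$.

Write $|g|^2=\mathrm{Tr}\,g^\dagger g$. Equation (A2) gives $v\cdot\nabla|g|^2=2\,\mathrm{Re}\,\mathrm{Tr}\,g^\dagger r$, in which the large frequency no longer appears. Integration by parts then yields

$$\int\varphi\,b|g|^2=\int\varphi\,\big(\Phi|g|^2+a\Phi\cdot a|g|^2\big)+2\,\mathrm{Re}\langle\Phi g,r\rangle\le C\sup(|\Phi|+|a\Phi|)\,S^2 .$$

Choosing $\kappa$ and $\eta$ small and then letting $\hbar\to0$ contradicts $\|g\|=1$. This proves Lemma 1. ∎

Equations (5)–(7) also hold for the evolutions generated on diagonal matrices by $\mathcal M$, $\mathcal M^\dagger$ and $\mathcal K$. The proof is the same, since $\|m\|\le C/\zeta$, and only the diagonal case is needed.

## Appendix B: Error Bound from an Approximate Solution

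We use perturbed test functions [15] and close the estimate with Lemma 1.

Fix $c_*\in(0,\tfrac12]$ small enough for Eq. (C1) below. By increasing $\lambda$ if necessary, assume $\lambda\ge-c_*/2$. For $I_j=[j\zeta,(j+1)\zeta]$ define

$$b_j=e^{-c_*j}+\zeta\mu\,e^{\lambda\mu\zeta j},\qquad \varrho_j[r]=\int_{I_j}\|\mathcal Pr\|\,dt+\Big(\frac1\zeta\int_{I_j}\|r\|^2dt\Big)^{1/2}.$$

**Lemma 2.** *Suppose that for each smooth diagonal $A$ there are a smooth $U(t)$ and a multiple $A_\infty$ of the unit matrix such that*

$$\|U(0)-A\|\le C\delta,\qquad\|U(t)-A_\infty\|\le Ce^{\lambda\mu t},\qquad\varrho_j[\partial_tU-\mathcal LU]\le C\delta b_j , \tag{B1}$$

*with $C$ depending on $A$. Fix $\lambda'>\lambda$, and assume that $\lambda'\ge0$ or $\langle1,f_0\rangle=0$. Then, for small $\delta$,*

$$\|f(t)\|\le Ce^{\lambda'\mu t}\|f_0\|,\qquad|\langle A,f(t)\rangle-\langle U(t),f_0\rangle|\le C\delta e^{\lambda'\mu t}\|f_0\| .$$

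*The same statement holds with $\mathcal M$ in place of $\mathcal L$.*

*Proof.* Let $r=\partial_tU-\mathcal LU$. Differentiating $\langle U(t'),f(t-t')\rangle$ with respect to $t'$ gives

$$\langle A,f(t)\rangle-\langle U(t),f_0\rangle=\langle A-U(0),f(t)\rangle-\int_0^t\langle r(t'),f(t-t')\rangle\,dt' .$$

We have $|\langle r,f\rangle|\le\|\mathcal Pr\|\|f\|+\|r\|\|af\|$. By Eq. (6), the interval $I_j$ therefore contributes at most $C\varrho_j\|f(t_j)\|$, where $t_j=\max(0,t-(j+1)\zeta)$.

Let $H(t)=\sup_{t'\le t}e^{-\lambda'\mu t'}\|f(t')\|$. Since $\zeta\mu\le1$, the sum $\sum_jb_je^{-\lambda'\mu\zeta j}$ is uniformly bounded. Thus

$$|\langle A,f(t)\rangle-\langle U(t),f_0\rangle|\le C\delta e^{\lambda'\mu t}H(t). \tag{B2}$$

Apply this to a basis of the range of $\mathcal E$. The condition on $\lambda'$ controls the term $\langle A_\infty,f_0\rangle$, and we find

$$\|\mathcal Ef(t)\|\le Ce^{\lambda'\mu t}\big(\|f_0\|+\delta H(t)\big).$$

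Insert this in Eq. (7), using $e^{-\lambda'\mu\zeta}\le2$, and use Eq. (6) on the first interval. The result is

$$H\le C\|f_0\|+(\tfrac12+C\delta)H .$$

For small $\delta$ we conclude that $H\le C\|f_0\|$, and Eq. (B2) finishes the proof. ∎

**Proof of Theorem 2.** For $\hbar\zeta\ge c_0$, both $\delta$ and $\mu$ are comparable to $1/\zeta$. Let

$$u=e^{t\mathcal S}\mathcal PA,\qquad\psi=e^{-\zeta t\mathcal N}\mathcal QA .$$

The operator $\zeta\mathcal S$ is uniformly elliptic, with uniformly smooth coefficients. Parabolic regularity and Eq. (10) for $\mathcal S$ give $|u-A_\infty|_s\le Ce^{\lambda\mu t}$. Also $|\psi|_s\le Ce^{-c\zeta t}$.

Let $u_1$ be given by Eq. (12). Let $u_2$ be $-(i\Omega)^{-1}$ applied to the off-diagonal part of Eq. (13). Both are $O(\zeta^{-1}e^{\lambda\mu t})$ in every norm $|\cdot|_s$. For $U=u+\psi+u_1+u_2$,

$$\partial_tU-\mathcal LU=\partial_t(u_1+u_2)-\mathcal Q\mathcal Bu_1-\mathcal Bu_2-\mathcal B\psi .$$

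The last term contributes at most $C\zeta^{-1}e^{-c\zeta^2j}$ to $\varrho_j$. The other terms are $O(\zeta^{-1}e^{\lambda\mu t})$, and their bath average is $\partial_tu_2=O(\zeta^{-2}e^{\lambda\mu t})$. So Eq. (B1) holds, and Lemma 2 gives the error bound.

It remains to show that (P) implies relaxation. The operator $\zeta\mathcal S$ depends on the parameters only through $1/(\hbar\zeta)$. This enters only the bounded hopping term, and does so continuously on $[0,1/c_0]$. The values satisfying (P) with a given constant form a compact set.

At each such value, $\zeta\mathcal S$ generates an irreducible elliptic switching diffusion on a compact space, so its semigroup converges exponentially to constants. This property is stable under small bounded perturbations that annihilate constants. Compactness makes the rate and prefactor uniform. ∎

## Appendix C: Relaxation and Regularity of the Master Equation

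We now take the Langevin bath. Let $\pi$ replace each $u_\alpha$ by its thermal average on surface $\alpha$.

We use one published estimate, the hypocoercivity theorem of Ref. [16]. For a smooth periodic potential, the Langevin semigroup on mean-zero functions has norm at most $Ce^{-c\min(\zeta,1/\zeta)t}$ in the Boltzmann-weighted $L^2$ space, with $C$ and $c$ independent of $\zeta$. Therefore

$$\|e^{t\mathcal K}(1-\pi)\|\le Ce^{-2c_*t/\zeta}. \tag{C1}$$

For $u=e^{t\mathcal M}A$, write $\bar u=\pi u$ and $w=u-\bar u$. With $k=\pi m\pi$,

$$\partial_t\bar u=k\bar u+\pi mw,\qquad\partial_tw=\mathcal Kw+(1-\pi)mu . \tag{C2}$$

### Relaxation

Suppose first that $\zeta\mu$ is small. Let $[\bar u]$ be the distance of $\bar u$ from the multiples of the unit matrix. Under (P), the $N\times N$ rate matrix $k$ obeys

$$[e^{tk}\bar u]\le Ce^{-2c_1\mu t}[\bar u]$$

for some $0<c_1\le c_*$. Only this property is used here. For $N=2$ it follows from $k_{12}+k_{21}\ge c\mu$, whatever the signs of the rates.

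Set

$$X_1=\mu\int_0^te^{c_1\mu t'}[\bar u]\,dt',\qquad X_2=\mu\int_0^te^{c_1\mu t'}\|w\|\,dt' .$$

Since $\|mu\|\le C\mu([\bar u]+\|w\|)$, Duhamel's formula for Eq. (C2) gives

$$X_1\le C(\|A\|+X_2),\qquad X_2\le C\zeta\mu(\|A\|+X_1+X_2).$$

For $\zeta\mu$ below a fixed constant, both are at most $C\|A\|$. A second use of Duhamel's formula gives $[\bar u]+\|w\|\le Ce^{-c_1\mu t}\|A\|$.

If $\zeta\mu$ exceeds that constant, then $\hbar\zeta$ is bounded below, and $\mathcal S$ relaxes under (P). Let $u_0=e^{t\mathcal S}\mathcal PA$, and let $T=P\cdot\nabla-\nabla E_\alpha\cdot a$ act on each diagonal element. With $\psi$ as in Appendix B, put $U=u_0+\psi+\zeta^{-1}Tu_0$. Then

$$\partial_tU-\mathcal MU=\zeta^{-1}\big(T\partial_tu_0-\mathcal QT^2u_0-mTu_0\big)-(T+m)\psi .$$

The first bracket has zero bath average, so Eq. (B1) holds for $\mathcal M$. Lemma 2 shows that $e^{t\mathcal M^\dagger}$ decays as $e^{-c\mu t}$ on states of zero trace. By duality, $u$ decays at this rate modulo constants.

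In both cases $\|\partial_t\bar u\|\le C\mu e^{-c\mu t}\|A\|$. Hence the limit $A_\infty$ exists, and Eq. (10) holds with $\lambda<0$.

### Regularity

Assume Eq. (10), with either sign of $\lambda$, and let $A$ be smooth. We claim that every derivative $X=\nabla^pa^qw$, taken element by element, obeys

$$\sup_{I_j}\|X\|+\Big(\zeta\int_{I_j}\|aX\|^2dt\Big)^{1/2}\le Cb_j . \tag{C3}$$

Equations (10), (C1) and (C2) give $\sup_{I_j}\|w\|\le Cb_j$. Moreover,

$$\partial_tw=\mathcal Mw+(m\bar u-\partial_t\bar u).$$

The bracket is independent of $P$ and is $O(\mu e^{\lambda\mu t})$ together with all its derivatives. We use induction on $q$ and, for each $q$, on $p$.

For $q=0$, we have $\partial_tX=\mathcal MX+G$. The source $G$ consists of a derivative of the bracket and of terms $a\nabla^{p'}w$ and $\mu\nabla^{p'}w$ with $p'<p$ and bounded coefficients. By induction, $\int_{I_j}\|G\|\,dt\le Cb_j$. Also $\|\mathcal EX\|\le C\|w\|$. Equation (7) for $\mathcal M$ and Duhamel's formula now give

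$$\|X((j+1)\zeta)\|\le\tfrac14\|X(j\zeta)\|+Cb_j .$$

Since $b_{j+1}\ge b_j/2$, it follows that $\|X(j\zeta)\|\le Cb_j$. Equation (5), with the source included, then gives Eq. (C3).

For $q\ge1$, we have $\partial_tX=(\mathcal M-q\zeta)X+G$. Now $G$ consists of $\nabla^{p+1}a^{q-1}w$ and of terms $a\nabla^{p'}a^qw$ and $\mu\nabla^{p'}a^qw$ with $p'<p$. Thus

$$\frac d{dt}\|X\|^2+c\zeta\|aX\|^2\le C\zeta\|X\|^2+\zeta^{-1}\|G\|^2 .$$

By induction, the right side has integral at most $Cb_j^2$ over $I_j$. In particular, $\|X\|\le Cb_j$ at some time in $I_{j-1}$. Integrating from that time, or from $t=0$ if $j=0$, proves Eq. (C3).

The same argument with $m=0$ shows that, if $\pi g=0$,

$$|e^{t\mathcal K}g|_s\le Ce^{-c_*t/\zeta}|g|_{s'} , \tag{C4}$$

where $s'$ depends only on $s$.

## Appendix D: Lift to Off-Diagonal Space

We construct $U$ satisfying Eq. (B1) for every ratio of $\zeta$ to $1/\hbar$. An operator is called $O(\eta)$ if, for each $s$, it is bounded by $C\eta$ from some $|\cdot|_{s'}$ to $|\cdot|_s$. By (H1), on off-diagonal matrices $(\zeta\pm i\Omega)^{-1}=O(\delta)$ and $\mathcal F^{-1}=O(\hbar)$.

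On diagonal $u$ we have $\mathcal Lu=\mathcal Ku+Ju$. Here $\mathcal K=-\zeta\mathcal N+T$, and $Ju$ is the off-diagonal matrix

$$(Ju)_{\alpha\beta}=d_{\alpha\beta}\cdot\big[(a^\dagger+a)(u_\beta-u_\alpha)+\tfrac12\Delta_{\alpha\beta}\,a(u_\alpha+u_\beta)\big].$$

Split $J=J_++J_-$ into the parts containing $a^\dagger$ and $a$, and set

$$\Lambda_1=(\zeta-i\Omega)^{-1}J_+-(\zeta+i\Omega)^{-1}J_-=O(\delta).$$

Since $J_\pm$ changes the Hermite degree by $\pm1$, we have $\mathcal F\Lambda_1+\zeta\Lambda_1\mathcal N=-J$.

Let $\mathcal G=\mathcal B\Lambda_1-\Lambda_1T=O(\delta)$. For $u$ independent of $P$, $\Lambda_1u$ is the off-diagonal part of Eq. (12). The calculation of Sec. III therefore gives

$$\mathcal P\mathcal G\mathcal P=m\mathcal P+\mathcal G_o ,$$

where $\mathcal G_o$ has off-diagonal values. Set $\Lambda_2=-(i\Omega)^{-1}\mathcal G_o=O(\delta\hbar)$ and $\Lambda=1+\Lambda_1+\Lambda_2$. Substitution gives

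$$\mathcal R\equiv\mathcal L\Lambda-\Lambda\mathcal M=\mathcal G-\mathcal P\mathcal G\mathcal P-m\mathcal Q+\mathcal B\Lambda_2-\Lambda_2T-(\Lambda_1+\Lambda_2)m . \tag{D1}$$

Thus $\mathcal R=O(\delta)$, and $\mathcal P\mathcal R\mathcal P=-\Lambda_2m=O(\delta/\zeta)$. Since $|\mathcal Qw|_s\le C|aw|_s$, Eq. (C3) yields

$$\varrho_j[\mathcal Rw]\le C\delta b_j . \tag{D2}$$

The thermal averages $\bar u$ persist for a time $1/\mu$, so they need further correction. Let $z=\sum_\alpha z_\alpha\Pi_\alpha$ with constant $z_\alpha$. We construct a linear map $Z=O(\delta)$ such that

$$\|\mathcal P(\mathcal R+\mathcal LZ)z\|\le C\delta\mu\|z\|,\qquad\|(\mathcal R+\mathcal LZ)z\|\le C\delta\zeta\mu\|z\| . \tag{D3}$$

By Eq. (D1), $\mathcal Rz=\mathcal Q\mathcal Gz+\mathcal B\Lambda_2z+O(\delta\mu)$. The first term has Hermite degree two. Its off-diagonal part is $O(\delta)$. Its diagonal part is $O(\mu)$, because Eq. (14) gives

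$$(\mathcal Gz)_{\alpha\alpha}=\sum_{\beta\ne\alpha}\frac{\zeta}{\zeta^2+\omega_{\alpha\beta}^2}\big(2|P\cdot d_{\alpha\beta}|^2+\Delta_{\alpha\beta}|d_{\alpha\beta}|^2\big)(z_\beta-z_\alpha).$$

On degree two, $\mathcal F=i\Omega-2\zeta$. Hence $Z_1z=-\mathcal F^{-1}\mathcal Q\mathcal Gz=O(\delta^2)$, and

$$(\mathcal R+\mathcal LZ_1)z=g+O(\delta\mu),\qquad g=\mathcal B(\Lambda_2+Z_1)z=O(\delta\hbar).$$

The function $g$ is odd in $P$.

If $\hbar\zeta\ge1$, then $\zeta\mu\ge\tfrac14$. Since $\mathcal Pg=0$, the choice $Z=Z_1$ satisfies Eq. (D3).

If $\hbar\zeta<1$, then $\hbar\le2\delta$ and $g=O(\delta^2)$. Split $g$ into its diagonal part $g_d$ and its off-diagonal part $g_o$. Being odd in $P$, $g_d$ obeys $\pi g_d=0$. Using Eq. (C4), define

$$Z_2z=\int_0^\infty e^{t\mathcal K}g_d\,dt=O(\mu),\qquad Z_3z=-\mathcal F^{-1}(g_o+JZ_2z)=O(\delta\mu).$$

Then $\mathcal L(Z_2+Z_3)z=-g+\mathcal BZ_3z$, so $Z=Z_1+Z_2+Z_3$ satisfies Eq. (D3).

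Finally, take $U=\Lambda u+Z\bar u$ with $u=e^{t\mathcal M}A$. Its residual is

$$\partial_tU-\mathcal LU=-\mathcal Rw-(\mathcal R+\mathcal LZ)\bar u+Z\,\partial_t\bar u .$$

The operators $\Lambda-1$, $\mathcal R$ and $Z$ annihilate the unit matrix. By Eq. (10),

$$\|\bar u-A_\infty\|\le Ce^{\lambda\mu t},\qquad\|\partial_t\bar u\|\le C\mu e^{\lambda\mu t}.$$

Equations (D2) and (D3) now give the residual bound in Eq. (B1). Equation (C3) gives $\|U-u\|\le C\delta e^{\lambda\mu t}$, which supplies the other two bounds.

Apply Lemma 2 with any $\lambda'>\lambda>0$, with $\lambda'=0>\lambda$, and with $\lambda'=\lambda/2<0$. These choices prove the three cases of Theorem 1. ∎
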